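\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\h}{\widetilde h}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Concentration of Quantum Information Content\\ for Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that $\beta^{3n/2}\Tr e^{-\beta(-\Delta+U)}$ is a log-concave function of $\beta$ for every confining convex potential $U$ on $\R^n$. Equivalently, the varentropy (or heat capacity) of the quantum Gibbs state is at most $3n/2$ at every temperature. The constant is sharp, Dirichlet Laplacians of convex domains are included, and the optimal varentropy bound for log-concave densities is recovered in the semiclassical limit. Consequences include sharp exponential moment bounds for the energy and a universal inequality for ratios of spectral gaps.
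\end{abstract}

\section{Introduction}

Let $H=-\Delta+|x|^2$ be the harmonic oscillator on $\R^n$, with eigenvalues $n+2(k_1+\dots+k_n)$, where the $k_i$ are nonnegative integers. In the Gibbs state
\[
\rho_\beta=\frac{e^{-\beta H}}{\Tr e^{-\beta H}},
\]
the quantum numbers $k_i$ are independent geometric random variables. The observable $-\log\rho_\beta$, whose mean is the von Neumann entropy, therefore has variance
\[
\Var(\beta H)=n\Big(\frac{\beta}{\sinh\beta}\Big)^2\le n .
\]
Thus most of the mass of $\rho_\beta$ is carried by eigenstates whose probabilities agree to within a factor $e^{O(\sqrt n)}$. This is the equipartition property that underlies both data compression and the equivalence of the canonical and microcanonical ensembles.

For classical systems, convexity can take the place of independence. Bobkov and Madiman \cite{BM11} proved that $\Var(-\log f(X))\le Cn$ whenever $X$ has a log-concave density $f=e^{-U}$ on $\R^n$, and Nguyen \cite{Ngu14} and Wang \cite{Wan14} found the best constant $C=1$. Fradelizi, Madiman and Wang \cite{FMW16} traced this bound, together with sharp exponential moment bounds, to the fact that
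\begin{equation}\label{eq:fmw}
\beta\longmapsto\beta^n\int_{\R^n}e^{-\beta U}\quad\text{is log-concave.}
\end{equation}
Versions of the phenomenon have since been found for convex measures \cite{FLM} and for random walks on groups \cite{HHPS}.

We ask whether convexity alone forces the same concentration for the \emph{spectrum} of $H=-\Delta+U$. The closest earlier tool is the theorem of Brascamp and Lieb \cite{BL76} that the heat kernel and the heat trace of such an operator are log-concave in any parameter on which the potential depends in a jointly convex way. Temperature is not such a parameter. One can trade it for a dilation, but at a price. For the Dirichlet Laplacian on a convex domain, for instance, this shows that $r\mapsto\Tr e^{-H/r^2}$ is log-concave, which reads $\Var(\beta H)\le\frac32\E(\beta H)$. The right side contains the ground state energy, and is arbitrarily large for thin domains or at low temperature. We are not aware of an earlier bound that depends on the dimension only.

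Our main result (Theorem~\ref{thm:main}) is that
\[
\Var(\beta H)\le\frac{3n}{2}
\]
for every confining convex $U$ and every $\beta>0$, and that this is optimal. In a classical system the kinetic energy contributes $n/2$ to this variance and, by \eqref{eq:fmw}, the potential energy contributes at most $n$. So the classical bound survives quantization with no loss. This is not a comparison system by system: a quantum particle in an interval has, at high temperature, a larger heat capacity than its classical counterpart.

The proof has two parts. In Section~\ref{sec:var} we write $\Var(\beta H)$ as the variance of a function on $\R^{2n}$ under the log-concave measure given by the square of the heat kernel. The gradient of this function turns out to be the weighted divergence of a matrix field $M$, the mixed Hessian of the logarithm of the kernel, and $U$ drops out of the identity. H\"ormander's $L^2$ method, which Nguyen \cite{Ngu14} used in the classical setting, then bounds the variance in terms of $M$. In Section~\ref{sec:bridge} we show that $M$ is a contraction, which already gives the bound $2n$. The sharp constant comes from a second order refinement of this contraction, combined with exact sum rules. Section~\ref{sec:concl} draws the consequences for deviation probabilities and for eigenvalues.

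\section{Optimal varentropy bound for Gibbs states}\label{sec:var}

Throughout, $U:\R^n\to(-\infty,+\infty]$ is convex and lower semicontinuous, with $0<\int e^{-U}<\infty$. We call such a function a \emph{convex potential}. The interior $\Omega$ of $\{U<\infty\}$ is then nonempty, and $U(x)\ge c|x|-C$ for some $c,C>0$. We let $H=-\Delta+U$ be the operator on $L^2(\Omega)$ defined by its quadratic form, with Dirichlet boundary conditions. It has eigenvalues $\lambda_1\le\lambda_2\le\cdots$, and by the Golden--Thompson--Symanzik inequality \cite{Sim05},
\[
Z(\beta):=\sum_je^{-\beta\lambda_j}\le(4\pi\beta)^{-n/2}\int e^{-\beta U}<\infty,\qquad\beta>0 .
\]
For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Hilbert--Schmidt inner product and norm.

\begin{defn}
Let $J$ be a random index with $\P\{J=j\}=e^{-\beta\lambda_j}/Z(\beta)$. The \emph{information content} of the Gibbs state $\rho_\beta$ is the random variable $\h(\rho_\beta)=\beta\lambda_J+\log Z(\beta)$. Its mean $h(\rho_\beta)$ is the \emph{von Neumann entropy}, and its variance $V(\rho_\beta)$ is the \emph{varentropy}.
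\end{defn}

Differentiating the series gives
\begin{equation}\label{eq:second}
V(\rho_\beta)=\beta^2(\log Z)''(\beta).
\end{equation}
This is also the heat capacity, that is, the derivative of the mean energy $\E\lambda_J$ with respect to the temperature $1/\beta$.

\begin{thm}\label{thm:main}
For every convex potential on $\R^n$ and every $\beta>0$,
\[
V(\rho_\beta)\le\frac{3n}{2}.
\]
Equivalently, $\beta^{3n/2}Z(\beta)$ is log-concave on $(0,\infty)$.
\end{thm}

\begin{rem}
By rescaling, the theorem applies to $-\hbar^2\Delta+U$. As $\hbar\to0$, one has $(4\pi\beta\hbar^2)^{n/2}\Tr e^{-\beta(-\hbar^2\Delta+U)}\to\int e^{-\beta U}$ (see \cite{Sim05}). Hence Theorem~\ref{thm:main} contains \eqref{eq:fmw}.
\end{rem}

\begin{rem}\label{rem:sharp}
The constant cannot be lowered in any dimension. For $U(x)=\sum_i|x_i|$, the operator $\beta H$ is unitarily equivalent to $-\beta^3\Delta+U$, so $Z(\beta)\sim\pi^{-n/2}\beta^{-3n/2}$ as $\beta\to0$. If $V(\rho_\beta)\le c$ for all $\beta$, then $\varepsilon^{3n/2}\beta^cZ(\varepsilon\beta)$ is log-concave in $\beta$. So is its limit $\pi^{-n/2}\beta^{c-3n/2}$ as $\varepsilon\to0$, whence $c\ge3n/2$. For $U=|x|^\gamma$ with $0<\gamma<1$, the same argument gives $c\ge n/2+n/\gamma$. Thus convexity of the sublevel sets of $U$ yields no bound at all.
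\end{rem}

Call $U$ \emph{regular} if $U=\varepsilon|x|^2+W$, where $\varepsilon>0$ and $W$ is smooth and convex, with bounded derivatives of every positive order.

\begin{lem}\label{lem:reduce}
It suffices to prove that $V(\rho_2)\le3n/2$ for every regular potential.
\end{lem}

\begin{proof}
A dilation shows that $\beta H$ is unitarily equivalent to $2(-\Delta+\widetilde U)$, where $\widetilde U(x)=\frac\beta2U(\sqrt{\beta/2}\,x)$ is regular if $U$ is. So the theorem follows for regular potentials and all $\beta$. Log-concavity passes to pointwise limits of $Z$, and we take three limits in turn.

First let $\varepsilon\downarrow0$, with $W$ a convex potential. Since $C_c^\infty$ is a form core, the eigenvalues decrease to those of $-\Delta+W$ by the min-max principle, and the traces converge. Next, a Lipschitz convex potential is a uniform limit of its mollifications, which are admissible choices of $W$.

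Finally, a general $U$ is the increasing limit of the Lipschitz convex potentials $U_k(x)=\inf_y\{U(y)+k|x-y|\}$, $k\ge c$. The limiting form has domain $\{u\in H^1(\R^n):\int Uu^2<\infty\}$. It is the form of $H$, because an $H^1$ function vanishing almost everywhere outside the convex set $\Omega$ belongs to $H_0^1(\Omega)$. By monotone convergence of forms \cite{Sim78} and compactness of the resolvents, the eigenvalues increase to those of $H$. The traces converge by dominated convergence.
\end{proof}

Until the end of Section~\ref{sec:bridge}, $U$ is regular and $Z=Z(2)$. By the Feynman--Kac formula \cite{Sim05}, the kernel of $e^{-tH}$ is
\begin{equation}\label{eq:fk}
p_t(x,y)=(4\pi t)^{-n/2}\exp\Big(-\frac{|x-y|^2}{4t}-\Phi_t(x,y)\Big),
\end{equation}
where, with $\xi$ a standard Brownian bridge,
\[
e^{-\Phi_t(x,y)}=\E\exp\Big(-t\int_0^1U\big((1-u)x+uy+\sqrt{2t}\,\xi_u\big)\,du\Big).
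\]
The function $\Phi_t$ is convex on $\R^{2n}$, by Pr\'ekopa's theorem applied to Riemann sums; this is the argument of \cite{BL76}. Differentiating under the expectation shows that $\Phi$ is smooth for $t>0$ and that $\nabla^2\Phi_t\le t\sup\|\nabla^2U\|_{\rm op}\,I$. It also shows that $p_t$ is a Schwartz function, depending continuously on $t>0$.

Expectations of functions of $(x,y)$ will refer to the log-concave probability density
\[
m(x,y)=p_1(x,y)^2/Z .
\]
Put $f=\log p_1$, and define a function $G$ and a matrix field $M$ by
\[
G=-2\,\partial_t\log p_t\big|_{t=1},\qquad M_{ij}=2\,\partial_{x_i}\partial_{y_j}f .
\]

\begin{lem}\label{lem:div}
We have $V(\rho_2)=\Var(G)$, and for every $g\in C_c^\infty(\R^{2n})$,
\begin{equation}\label{eq:div}
\E[\nabla G\cdot\nabla g]=2\,\E\sum_{i,j}M_{ij}\,\partial_{x_i}\partial_{y_j}g .
\end{equation}
\end{lem}

\begin{proof}
The function $Gp_1$ is the kernel of $2He^{-H}$. Hence $\E G^k=\Tr[(2H)^ke^{-2H}]/Z$ for $k=1,2$, which is the first claim. The heat equation in the variable $x$ reads
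\[
G=2\big(U(x)-\Delta_xf-|\nabla_xf|^2\big).
\]
Differentiating in the \emph{other} variable removes the potential:
\[
\partial_{y_j}G=-\sum_i\big(\partial_{x_i}M_{ij}+2M_{ij}\,\partial_{x_i}f\big)=-\frac1m\sum_i\partial_{x_i}(mM_{ij}).
\]
In the same way, $\partial_{x_i}G=-m^{-1}\sum_j\partial_{y_j}(mM_{ij})$. Now integrate by parts.
\end{proof}

What we need to know about $M$ is collected in the next statement, which is proved in Section~\ref{sec:bridge}. For $\omega=3u>0$, set
\[
\Psi(\omega)=\frac{\sinh u\,\big(\sinh2u+12\sinh u+u\cosh2u\big)}{5u\sinh3u}.
\]

\begin{prop}\label{prop:M}
We have $\|M\|_{\rm op}\le1$ everywhere. Moreover, there is a probability measure $\nu$ on $(0,\infty)$ such that
\begin{align}
\E\tr M&=n\int\frac{\omega}{\sinh\omega}\,d\nu(\omega),\label{eq:s1}\\
\tfrac12\E|x-y|^2&=n\int\frac{\cosh\omega-1}{\omega\sinh\omega}\,d\nu(\omega),\label{eq:s2}\\
\E\|M\|^2&\le n\int\Psi(\omega)\,d\nu(\omega).\label{eq:s3}
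\end{align}
\end{prop}

We also use the following result of Fathi \cite[Theorem 2.3 and Corollary 2.4]{Fat19}. Suppose that a centered random vector $b$ in $\R^n$ has a smooth density $e^{-W}$ with $\nabla^2W\ge\kappa I$, $\kappa>0$. Then there is a symmetric matrix field $\tau$ with $0\le\tau\le\kappa^{-1}I$ such that
\begin{equation}\label{eq:stein}
\E[b\cdot u(b)]=\E\langle\tau(b),\nabla u(b)\rangle
\end{equation}
for all smooth compactly supported vector fields $u$. Cutting off $u(b)=b$ gives $\E\tr\tau=\E|b|^2$.

\begin{lem}\label{lem:var}
$\Var(G)\le\E\big[\,2\|M\|^2-\tr M+n-\tfrac12|x-y|^2\,\big]$.
\end{lem}

\begin{proof}
Let $L=\Delta+\nabla\log m\cdot\nabla$ on $\R^{2n}$. The functions $Lg$ with $g\in C_c^\infty$ are dense among the centered functions of $L^2(m)$ (see \cite{CFM04}). Hence
\begin{equation}\label{eq:dual}
\Var(G)=\sup_{g\in C_c^\infty}\big\{2\,\E[\nabla G\cdot\nabla g]-\E(Lg)^2\big\}.
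\end{equation}
We use the orthogonal coordinates $a=(x+y)/\sqrt2$ and $b=(x-y)/\sqrt2$. Write $g_b$ for the gradient of $g$ in $b$, and $g_{aa},g_{ab},g_{bb}$ for the blocks of its Hessian. By \eqref{eq:fk}, $-\log m-|b|^2$ is convex. Bochner's identity
\[
\E(Lg)^2=\E\|\nabla^2g\|^2+\E\big[\nabla^2(-\log m)\nabla g\cdot\nabla g\big]
\]
therefore gives
\[
\E(Lg)^2\ge\E\big[\|g_{aa}\|^2+2\|g_{ab}\|^2+\|g_{bb}\|^2+2|g_b|^2\big].
\]
Let $S$ and $T$ be the symmetric and antisymmetric parts of $M$. In the new coordinates, \eqref{eq:div} becomes
\[
\E[\nabla G\cdot\nabla g]=\E\big[\langle S,g_{aa}-g_{bb}\rangle-2\langle T,g_{ab}\rangle\big].
\]
Completing the squares in $g_{aa}$ and $g_{ab}$, we bound the expression in braces in \eqref{eq:dual} by
\begin{equation}\label{eq:split}
\E\big[\|S\|^2+2\|T\|^2+R\big],\qquad R:=-2\langle S,g_{bb}\rangle-\|g_{bb}\|^2-2|g_b|^2 .
\end{equation}

Fix $a$, and let $\E_a$ denote conditional expectation. The conditional law of $b$ is even, because $p_1$ is symmetric, and it satisfies Fathi's hypothesis with $\kappa=2$. Let $0\le\tau\le\frac12I$ be the resulting matrix field. By \eqref{eq:stein} with $u=g_b$,
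\begin{align*}
\E_aR&=\E_a\big[-2\langle S-\tau,g_{bb}\rangle-\|g_{bb}\|^2-2b\cdot g_b-2|g_b|^2\big]\\
&\le\E_a\big[\|S-\tau\|^2+\tfrac12|b|^2\big].
\end{align*}
We have $S\le I$ by Proposition~\ref{prop:M}, and also $I-2\tau\ge0$ and $\|\tau\|^2\le\frac12\tr\tau$. Thus
\begin{align*}
\|S-\tau\|^2&=\|S\|^2-\tr M+\langle S,I-2\tau\rangle+\|\tau\|^2\\
&\le\|S\|^2-\tr M+n-\tfrac32\tr\tau .
\end{align*}
It follows that $\E_aR\le\E_a[\|S\|^2-\tr M+n-|b|^2]$. Integrate over $a$ and insert the result in \eqref{eq:split}, noting that $\|S\|^2+\|T\|^2=\|M\|^2$.
\end{proof}

The trivial estimate $R\le\|S\|^2$ would give $\Var(G)\le2\E\|M\|^2\le2n$, using only the first assertion of Proposition~\ref{prop:M}. For the sharp constant we need one elementary inequality.

\begin{lem}\label{lem:elem}
For every $\omega>0$,
\[
2\Psi(\omega)\le\frac12+\frac{\omega}{\sinh\omega}+\frac{\cosh\omega-1}{\omega\sinh\omega}.
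\]
\end{lem}

\begin{proof}
Put $\omega=3u$. The right side minus the left side, multiplied by $10u\sinh3u$, equals
\[
3u\sinh3u+2u\sinh u+\tfrac43\cosh3u+2\cosh u-24\cosh2u+30u^2+\tfrac{62}{3}.
\]
This even function vanishes at $0$, and its coefficient of $u^2/2$ is $18+4+12+2-96+60=0$. For $k\ge2$, its coefficient of $u^{2k}/(2k)!$ is
\[
\big(2k+\tfrac43\big)9^k+4k+2-24\cdot4^k .
\]
This equals $58$ for $k=2$. It is positive for $k\ge3$, because $\frac{22}{3}(\frac94)^3>24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For regular $U$, Lemmas~\ref{lem:div} and~\ref{lem:var} and Proposition~\ref{prop:M} give
\[
V(\rho_2)\le n\int\Big(2\Psi(\omega)-\frac{\omega}{\sinh\omega}+1-\frac{\cosh\omega-1}{\omega\sinh\omega}\Big)\,d\nu(\omega).
\]
By Lemma~\ref{lem:elem} the integrand is at most $3/2$. Lemma~\ref{lem:reduce} and \eqref{eq:second} complete the proof.
\end{proof}

\section{A second order contraction for bridges}\label{sec:bridge}

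In this section we prove Proposition~\ref{prop:M}. The measure $\nu$ will be the thermal distribution of the transition frequencies of the position operator. Expressing several correlation functions through one such measure is a classical device of quantum statistical mechanics; see \cite{FB69,DLS78}. The difficulty is that $\E\|M\|^2$ is not a correlation function of this kind. Our first lemma allows us to bound it by quantities that are.

Fix $x\in\R^n$ and $s>0$. Define
\[
A(z)=2s\,\nabla_x\log p_s(x,z),\qquad
\mu_r(z)=\int y\,\frac{p_r(x,y)\,p_{s-r}(y,z)}{p_s(x,z)}\,dy\quad(0<r<s),
\]
and $\mu_s(z)=z$. Thus $\mu_r(z)$ is the mean position at time $r$ of the Feynman--Kac bridge from $x$ to $z$ of duration $s$.

\begin{lem}\label{lem:bridge}
The map $A$ is $1$-Lipschitz. Moreover, for $z,z'\in\R^n$, the function
\[
\psi(w)=(1+w)\big(\mu_{s/(1+w)}(z)-\mu_{s/(1+w)}(z')\big)\cdot(z-z'),\qquad w\ge0,
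\]
is differentiable at $0$, satisfies $\psi(w)\le\psi(0)$, and
\begin{equation}\label{eq:bridge}
|A(z)-A(z')|^2\le\tfrac15\psi(0)+\tfrac45\psi(1)-\tfrac1{15}\psi'(0).
\end{equation}
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:slope}
A(z)=\lim_{r\to0}\frac sr\big(\mu_r(z)-x\big).
\end{equation}
Let $\varphi_r(y)=(y-x)p_{s-r}(y,z)$, which vanishes at $x$. Then
\[
p_s(x,z)\big(\mu_r(z)-x\big)=(e^{-rH}\varphi_r)(x)=-\int_0^r(e^{-tH}H\varphi_r)(x)\,dt .
\]
After division by $r$, this tends to $-H\varphi_0(x)=2\nabla_xp_s(x,z)$, which proves \eqref{eq:slope}.

Run backwards from $z$, the bridge is the Doob transform
\[
dY_r=\sqrt2\,dB_r+v(r,Y_r)\,dr,\qquad Y_0=z,\quad0\le r<s,
\]
where $B$ is a standard Brownian motion and
\[
v(r,y)=2\nabla_y\log p_{s-r}(x,y)=-\frac{y-x}{s-r}-2\nabla_y\Phi_{s-r}(x,y).
\]
In particular $\E Y_r=\mu_{s-r}(z)$. The drift is Lipschitz in $y$, uniformly for $r$ in compact subsets of $[0,s)$. The heat equation gives
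\[
\partial_rv+\Delta v+(v\cdot\nabla)v=2\nabla U,
\]
which is the Euclidean form of Newton's law (cf.\ \cite{Zam86}). By It\^o's formula, $v(r,Y_r)-2\int_0^r\nabla U(Y_t)\,dt$ is a square integrable martingale on compact subintervals of $[0,s)$.

Let $\widetilde Y$ solve the same equation with the same Brownian motion, starting from $z'$. The difference $D=Y-\widetilde Y$ has $C^1$ paths. Put
\[
r=\frac{sw}{1+w},\qquad\eta(w)=(1+w)D_r,\qquad w\ge0 .
\]
Then $\psi(w)=\E\eta(w)\cdot\eta(0)$, and
\begin{align*}
\eta'(w)&=D_r+(s-r)D_r'\\
&=-2(s-r)\big[\nabla_y\Phi_{s-r}(x,Y_r)-\nabla_y\Phi_{s-r}(x,\widetilde Y_r)\big].
\end{align*}
Since $\Phi_{s-r}$ is convex, $\eta\cdot\eta'\le0$. Hence $|\eta|$ is nonincreasing, and $\eta'$ is bounded on bounded intervals by a deterministic constant. It follows that $\psi(w)\le\psi(0)$ and $\psi'(0)=\eta'(0)\cdot\eta(0)$. Set $Q(w)=\E|\eta(w)|^2$, so that $Q'\le0$. By \eqref{eq:slope},
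\begin{equation}\label{eq:AQ}
|A(z)-A(z')|^2=\lim_{w\to\infty}|\E\eta(w)|^2\le Q(1)\le|z-z'|^2 .
\end{equation}

So far this is the usual synchronous coupling argument. We now differentiate once more. In the time variable $r$,
\[
d\eta'=(s-r)\,dD_r'=2(s-r)\big[\nabla U(Y_r)-\nabla U(\widetilde Y_r)\big]dr+d(\text{martingale}).
\]
By convexity of $U$, the drift has nonnegative inner product with $\eta$. Therefore $Q'=2\E[\eta\cdot\eta']$ is absolutely continuous, and
\[
Q''\ge2\,\E|\eta'|^2 .
\]
Take $\delta=1/18$, so that $\int_0^1(w+\delta)^{-1}dw=\log19<3$. By the Cauchy--Schwarz inequality, an integration by parts and $Q'(1)\le0$,
\begin{align*}
\E|\eta(1)-\eta(0)|^2&\le3\int_0^1(w+\delta)\,\E|\eta'|^2\,dw\le\frac32\int_0^1(w+\delta)\,Q''\,dw\\
&\le\frac32\big[Q(0)-Q(1)-\delta Q'(0)\big].
\end{align*}
The left side equals $Q(1)-2\psi(1)+\psi(0)$, while $Q(0)=\psi(0)$ and $Q'(0)=2\psi'(0)$. Rearranging gives
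\[
\tfrac52Q(1)\le\tfrac12\psi(0)+2\psi(1)-\tfrac16\psi'(0).
\]
Together with \eqref{eq:AQ}, this is \eqref{eq:bridge}.
\end{proof}

Let $(X_r)_{r\in\R/2\mathbb Z}$ be the stationary loop associated with $\rho_2$. For $r_1<\dots<r_k<r_{k+1}=r_1+2$, the vector $(X_{r_1},\dots,X_{r_k})$ has density
\[
Z^{-1}\prod_{i=1}^kp_{r_{i+1}-r_i}(x_i,x_{i+1}),\qquad x_{k+1}=x_1 .
\]
The pair $(X_0,X_1)$ has density $m$. Given this pair, the two halves $(X_r)_{0\le r\le1}$ and $(X_{-r})_{0\le r\le1}$ are independent and identically distributed.

\begin{lem}\label{lem:sum}
There is a probability measure $\nu$ on $(0,\infty)$ for which \eqref{eq:s1} and \eqref{eq:s2} hold and, for $0<r\le s<1$,
\begin{equation}\label{eq:s4}
\E\tr\Cov(X_r,X_s\mid X_0,X_1)=2n\int\frac{\sinh(\omega r)\sinh(\omega(1-s))}{\omega\sinh\omega}\,d\nu(\omega).
\end{equation}
\end{lem}

\begin{proof}
Let $(\phi_j)$ be a real orthonormal eigenbasis of $H$, and put
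\[
q_{jk}=\Big|\int x\,\phi_j\phi_k\,dx\Big|^2,\qquad\omega_{jk}=|\lambda_j-\lambda_k|,\qquad w_{jk}=\frac{e^{-\lambda_j-\lambda_k}q_{jk}}{Z}.
\]
Define
\[
\nu=\frac1n\sum_{j,k}w_{jk}\,\omega_{jk}\sinh(\omega_{jk})\,\delta_{\omega_{jk}} .
\]
The identity $(H-\lambda_j)(x_i\phi_j)=-2\partial_i\phi_j$ gives
\begin{equation}\label{eq:trk}
\sum_k(\lambda_k-\lambda_j)q_{jk}=n,\qquad\Big|\int\phi_k\nabla\phi_j\Big|^2=\tfrac14\omega_{jk}^2q_{jk}.
\end{equation}
The first of these is the Thomas--Reiche--Kuhn sum rule. Multiply it by $e^{-2\lambda_j}/Z$ and sum over $j$. The double series converges absolutely, since $\sum_kq_{jk}=\int|x|^2\phi_j^2\le C(1+|\lambda_j|)$ controls its negative terms. Symmetrizing in $j$ and $k$ shows that $\nu$ has mass one.

Integration by parts gives $\E\tr M=-4Z^{-1}\iint\nabla_xp_1\cdot\nabla_yp_1$. Expand $p_1=\sum_je^{-\lambda_j}\phi_j\otimes\phi_j$, and use $\int\phi_j\nabla\phi_k=-\int\phi_k\nabla\phi_j$ and \eqref{eq:trk}. This yields $\E\tr M=\sum_{j,k}w_{jk}\omega_{jk}^2$, which is \eqref{eq:s1}.

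For $0\le r\le2$,
\[
\Gamma(r):=\E[X_0\cdot X_r]=\frac1Z\sum_{j,k}e^{-(2-r)\lambda_j-r\lambda_k}q_{jk}=\sum_{j,k}w_{jk}\cosh\big((1-r)\omega_{jk}\big).
\]
Since $\frac12\E|X_0-X_1|^2=\Gamma(0)-\Gamma(1)$, we get \eqref{eq:s2}. Because the two halves of the loop are conditionally independent copies, the left side of \eqref{eq:s4} equals
\[
\tfrac12\E\big[(X_r-X_{-r})\cdot(X_s-X_{-s})\big]=\Gamma(s-r)-\Gamma(s+r).
\]
This gives \eqref{eq:s4}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
It remains to prove $\|M\|_{\rm op}\le1$ and \eqref{eq:s3}. Take $s=2/3$. Given $(X_0,X_1)=(x,y)$, the density of $X_s$ at $z$ is proportional to $p_s(x,z)p_{1-s}(z,y)$. By \eqref{eq:fk}, the Hessian of its potential is at least
\[
\Big(\frac1{2s}+\frac1{2(1-s)}\Big)I=\frac94\,I .
\]
By the Brascamp--Lieb variance inequality \cite{BL76}, every $1$-Lipschitz image of this law has covariance matrix at most $\frac49I$. By Lemma~\ref{lem:bridge}, this applies to
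\[
A(z)=2s\,\nabla_x\log p_s(x,z)\qquad\text{and}\qquad\widetilde A(z)=2(1-s)\nabla_y\log p_{1-s}(z,y).
\]
Differentiating $p_1(x,y)=\int p_s(x,z)p_{1-s}(z,y)\,dz$ gives
\[
M(x,y)=\tfrac94\Cov(A,\widetilde A),
\]
where covariances refer to the conditional law of $X_s$. The Cauchy--Schwarz inequality now gives $\|M\|_{\rm op}\le1$. Applied to each row, it also gives $|\Cov(A_i,\widetilde A)|^2\le\frac49\Var(A_i)$, so that
\begin{equation}\label{eq:MA}
\|M\|^2\le\tfrac94\tr\Cov(A).
\end{equation}

Choose $(x,y)$ with density $m$, and then $z,z'$ independently from the conditional law of $X_s$. We have $\E\tr\Cov(A)=\frac12\E|A(z)-A(z')|^2$. By the Markov property, $\mu_r(X_s)=\E[X_r\mid X_0,X_s,X_1]$ for $r\le s$. Hence \eqref{eq:s4} gives, with $u=\omega/3$,
\[
\tfrac12\E\psi(w)=2n\int\frac{\sinh u}{3u\sinh3u}\,\chi_u(w)\,d\nu(\omega),\qquad\chi_u(w)=(1+w)\sinh\frac{2u}{1+w}.
\]
The function $\chi_u$ is convex, being a perspective of $\sinh$ on $[0,\infty)$. Thus
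\[
\frac{\chi_u(0)-\chi_u(w)}{w}\le-\chi_u'(0)=2u\cosh2u-\sinh2u .
\]
Since $\psi(0)-\psi(w)\ge0$, Fatou's lemma yields
\[
\tfrac12\E[-\psi'(0)]\le2n\int\frac{\sinh u}{3u\sinh3u}\,\big(-\chi_u'(0)\big)\,d\nu(\omega).
\]
Finally,
\[
\tfrac15\chi_u(0)+\tfrac45\chi_u(1)-\tfrac1{15}\chi_u'(0)=\tfrac2{15}\big(\sinh2u+12\sinh u+u\cosh2u\big).
\]
Averaging \eqref{eq:bridge} therefore gives $\E\tr\Cov(A)\le\frac49n\int\Psi\,d\nu$. With \eqref{eq:MA}, this proves \eqref{eq:s3}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We return to a general convex potential, and write $d=3n/2$. The passage from a varentropy bound at all temperatures to exponential moments is that of \cite[Section 3]{FMW16}.

\begin{thm}\label{thm:mgf}
For every convex potential on $\R^n$, every $\beta>0$ and every $\theta<1$,
\[
\E\,e^{\theta[\h(\rho_\beta)-h(\rho_\beta)]}\le\Big(\frac{e^{-\theta}}{1-\theta}\Big)^{d}.
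\]
For each $n$ and $\theta$ the right side is the best possible. Consequently,
\begin{align*}
\P\{\h(\rho_\beta)-h(\rho_\beta)\ge dt\}&\le e^{-d(t-\log(1+t))},&&t>0,\\
\P\{\h(\rho_\beta)-h(\rho_\beta)\le-dt\}&\le e^{-d(-t-\log(1-t))},&&0<t<1 .
\end{align*}
\end{thm}

\begin{proof}
With $F=\log Z$, the logarithm of the left side is
\[
F((1-\theta)\beta)-F(\beta)+\theta\beta F'(\beta).
\]
The concave function $F(\beta)+d\log\beta$ lies below its tangent at $\beta$, so this is at most $-d\theta-d\log(1-\theta)$. For the potential of Remark~\ref{rem:sharp}, the convex functions $t\mapsto F(t\beta)-F(\beta)$ converge to $-d\log t$ as $\beta\to0$, and so do their derivatives. Equality is thus attained in the limit. The tail bounds follow from Markov's inequality with $\theta=t/(1+t)$ and $\theta=-t/(1-t)$.
\end{proof}

\begin{cor}\label{cor:energy}
The mean energy satisfies $\E\lambda_J\le\lambda_1+d/\beta$. Equivalently,
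\[
h(\rho_\beta)\le-\log\|\rho_\beta\|_{\rm op}+\frac{3n}{2},
\]
and $\beta^{d}\sum_je^{-\beta(\lambda_j-\lambda_1)}$ is nondecreasing in $\beta$.
\end{cor}

\begin{proof}
Integrate $F''(\beta)\le d/\beta^2$ from $\beta$ to $\infty$, and use that $-F'(\beta)=\E\lambda_J$ tends to $\lambda_1$ as $\beta\to\infty$.
\end{proof}

For the Dirichlet Laplacian on any bounded domain, Harrell and Stubbe \cite{HS97} showed that $\beta^{n/2}Z(\beta)$ is nonincreasing. For convex domains, Corollary~\ref{cor:energy} supplies a monotonicity in the opposite direction.

Let $N(\lambda)$ be the number of eigenvalues not exceeding $\lambda$. The next statement is a non-asymptotic equivalence of ensembles.

\begin{cor}
Let $E=\E\lambda_J$. For every $t>\sqrt d$,
\[
\Big(1-\frac d{t^2}\Big)e^{h(\rho_\beta)-t}\le\#\Big\{j:|\lambda_j-E|\le\frac t\beta\Big\}\le N\Big(E+\frac t\beta\Big)\le e^{h(\rho_\beta)+t}.
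\]
\end{cor}

\begin{proof}
We have $\P\{J=j\}=e^{-h(\rho_\beta)-\beta(\lambda_j-E)}$. The last inequality holds because these probabilities sum to one. The first holds because, by Chebyshev's inequality, the window has probability at least $1-d/t^2$.
\end{proof}

Concentration also constrains the individual eigenvalues.

\begin{cor}
For every convex potential on $\R^n$, and in particular for the Dirichlet Laplacian on every bounded convex domain,
\[
\lambda_k-\lambda_1\ge\frac1{10}\Big(\frac{k}{j-1}\Big)^{\frac2{3n}}(\lambda_j-\lambda_1),\qquad2\le j\le k .
\]
In the class of convex potentials the exponent is optimal.
\end{cor}

\begin{proof}
Subtract a constant from $U$ so that $\lambda_1=0$. We may assume $\lambda_j>0$. Put $\ell=d+\sqrt d$. The variable $\beta\lambda_J$ has mean and variance at most $d$, so Cantelli's inequality gives $\P\{\beta\lambda_J\le\ell\}\ge\frac12$. Hence $Z(\beta)\le2N(\ell/\beta)$ for all $\beta$. For $0<\lambda<\lambda_j$, Corollary~\ref{cor:energy} now gives
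\[
ke^{-\ell}\le Z(\ell/\lambda_k)\le(\lambda_k/\lambda)^d\,Z(\ell/\lambda)\le2(j-1)(\lambda_k/\lambda)^d .
\]
Let $\lambda\uparrow\lambda_j$, and note that $(2e^\ell)^{1/d}<10$ for $d\ge3/2$. For $U(x)=\sum_i|x_i|$, Remark~\ref{rem:sharp} and Karamata's Tauberian theorem give $\lambda_k\sim c_nk^{2/(3n)}$.
\end{proof}

We close with the meaning of Theorem~\ref{thm:main} for many-body systems. After a linear change of variables, it covers any number of distinguishable particles, with arbitrary masses, whose total potential energy is convex and confining. No locality, smoothness or strict convexity is required. It also covers $n$ spinless fermions on the line, with a convex confining potential and a nonnegative pair interaction that is convex on $(0,\infty)$, such as $r^{-s}$ with $s>0$. Indeed, that system is the Dirichlet problem on the convex chamber $\{x_1<\dots<x_n\}$. In all these cases the mean energy per degree of freedom is a $\frac32$-Lipschitz function of the temperature, uniformly in the size of the system. No thermodynamic limit of such systems can have a phase transition with latent heat.

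\end{document}
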